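# Stable and unstable cosmologies in luminal Einstein-Gauss-Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Einstein-Gauss-Bonnet gravity with a non-minimally coupled scalar field is studied under the constraint that gravitational waves travel at the speed of light. One model of this class has been reported to fit cosmological data as well as, or better than, ΛCDM. We show that the squared scalar sound speed equals $-1/3$ wherever the field turns around, and that both published best fits have such a point at $z<0.1$. We then solve the limit of small Gauss-Bonnet coupling. The field is frozen at early times and later released, and a sharp algebraic inequality decides whether the history is stable. Finally, we prove that the model has solutions that are regular and free of ghosts and gradient instabilities at every redshift, with background observables arbitrarily close to those of ΛCDM.

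## I. Introduction

The origin of cosmic acceleration is still unknown, and modifications of General Relativity remain among the main alternatives to a cosmological constant. A scalar field coupled to the Gauss-Bonnet (GB) invariant is a natural candidate, since the coupling appears in string effective actions and leaves the field equations of second order [1]. These Einstein-Gauss-Bonnet (EGB) theories generally change the speed of gravitational waves, which was tightly bounded by GW170817 [2]. The bound is met on a cosmological background if the coupling function obeys $\ddot\xi=H\dot\xi$ [3]. We call such cosmologies luminal.

Odintsov, Sáez-Chillón Gómez and Sharov [4] tested a luminal model, proposed in Ref. [5], in which the field also couples to the Ricci scalar. They found a fit as good as that of ΛCDM and reported regular behaviour at all redshifts. With Pantheon+ and DESI data, Odintsov, Oikonomou and Sharov [6] found that the same model lowers $\chi^2$ by about 34 relative to ΛCDM. In both analyses the field is reported to be nearly constant for $z<1000$, and perturbations are not examined. The more recent fits of Ref. [7] drop both the luminal constraint and the Ricci coupling, so they concern different theories.

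Luminal models without the Ricci coupling were studied in Refs. [8–10]. In particular, Fier et al. [10] checked their stability on prescribed backgrounds for each cosmological era. Gradient instabilities are known in $f(\mathcal G)$ gravity and its extensions [11–13]. That a GB coupling can freeze a scalar field was used in Ref. [14], and the slow-fast method applied below goes back to Tikhonov [15].

In this paper we determine which frozen cosmologies are stable at small coupling. The fitted solutions of Refs. [4, 6] turn out to be unstable, and they do not arise from a single-valued coupling $\xi(\phi)$. The model is nevertheless viable in another part of its parameter space, where we prove stability for all $0\le z<\infty$. All results are analytic.

Section II presents the model and reduces its dynamics to one equation. Section III derives the stability tests and applies them to the published fits. Section IV gives the sharp threshold and the stable solutions. Section V contains the conclusions.

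## II. Gauss-Bonnet gravity

In units $8\pi G=H_0=1$, the action is
$$
\int d^4x\sqrt{-g}\left[\tfrac12 f(\phi)R-\tfrac12(\partial\phi)^2-V(\phi)-\xi(\phi)\mathcal G+\mathcal L_m\right].\tag{1}
$$
We take a flat FLRW metric with $a=1$ today. The matter consists of dust, $\rho_m=3\Omega_ma^{-3}$, and radiation, $\rho_r=X_r\rho_m/a$, with total density $\rho$ and pressure $P$. As in Refs. [4, 6], $X_r=2.9656\times10^{-4}$.

The luminal constraint integrates to
$$
\dot\xi=\lambda a.\tag{2}
$$
It is imposed along the solution, so the coupling function must be recovered afterwards from $\xi'(\phi)=\lambda a/\dot\phi$. Define
$$
X=\tfrac12\dot\phi^2,\quad B=-8\lambda aH^2,\quad M=f+\frac BH,\quad b=\dot f+B,\quad h=-\frac{\dot H}{H^2}.\tag{3}
$$
The field equations are then
$$
3MH^2+3H\dot f=\rho+V+X,\tag{4}
$$
$$
2M\dot H+\rho+P+2X+\ddot f-H\dot f=0,\tag{5}
$$
$$
\dot X+6HX+\dot V-3\dot f(2H^2+\dot H)-3B(H^2+\dot H)=0.\tag{6}
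$$
Equation (6) is the scalar equation multiplied by $\dot\phi$, and it follows from (4) and (5). Its dimensionless form is printed in Ref. [4] with three signs reversed. We use the form that follows from the action, which agrees with Ref. [6].

When $f'(\phi)\ne0$ we use $f$ itself as the field, and write
$$
y=\dot f,\quad Z(f)=f'(\phi)^{-2},\quad \omega=fZ,\quad w=MZ,\quad W=2w+3,\quad \eta=y/B .
$$
Thus $X=Zy^2/2$, and $\omega$ is the Brans-Dicke parameter. Multiplying (6) by $2M$ and eliminating $MH^2$ and $M\dot H$ with (4) and (5) gives the exact equation
$$
(Wy+3B)(\dot y+3Hy)=yS-BA,\tag{7}
$$
where
$$
A=\rho+3P-2V,\qquad S=\rho_m+4V-2MV_f+2B(3H-Zy)-(Z+MZ_f)y^2 .
$$

Equations (4) and (7) are equivalent to the full system whenever $2MH+b\neq0$. Indeed, let $E_5$ and $E_6$ be the left sides of (5) and (6). The derivative of (4) gives $E_6=3HE_5$, while (7) reads $2ME_6+3bE_5=0$.

For $\lambda<0$, $f>0$, $V>0$ and $y\ge0$, Eq. (4) has a unique positive root $H$, and this root is simple. Equation (7) is then a smooth differential equation in $\ln a$.

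The model of Refs. [4–6] is
$$
f=\frac{\varphi_0}{\phi},\qquad V=V_0f,\qquad V_0=3\Omega_V,\qquad Z=\frac{\varphi_0^2}{f^4}.\tag{8}
$$
Its present data are $f=H=1$ and $y=y_0$, where $y_0$ is the smaller root of
$$
y_0-\tfrac16\varphi_0^2y_0^2=\Delta\equiv\Omega_m(1+X_r)+\Omega_V+8\lambda-1 .\tag{9}
$$

## III. Stability tests

The action (1) belongs to the Horndeski class, whose short-wavelength perturbations in the presence of perfect fluids are known [16, 17]. Under (2), the kinetic and gradient coefficients of the tensor modes both equal $M$. Those of the scalar mode are
$$
\mathcal G_S=\frac{M^2\Sigma}{D^2}+3M,\qquad
\mathcal F_S=\frac1a\frac{d}{dt}\frac{aM^2}{D}-M-\frac{M^2(\rho+P)}{2D^2},
$$
with $D=MH+b/2$ and $\Sigma=X-3MH^2-3Hb$. Equations (2) and (5) give
$$
\dot M=b-hB,\qquad \dot D=\tfrac32Hb-2hHB-X-\tfrac12(\rho+P).
$$
Hence $D^2\mathcal G_S/M=MX+\frac34b^2$ and $D^2\mathcal F_S/M=MX+\frac34b^2-hBb$, so that
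$$
c_s^2=1-\frac{2hBb}{2MX+\frac32b^2}.\tag{10}
$$
This agrees with the formula of Hwang and Noh [18] and, for $f=1$, with Refs. [10, 13].

We call a solution *stable* if $M>0$ and $c_s^2>0$, that is, if it has no ghost and no gradient instability. The first condition is automatic for $\lambda<0$ and $f>0$. The sign of $c_s^2$ is that of
$$
\mathcal N=w\eta^2+\tfrac32(1+\eta)^2-2h(1+\eta).\tag{11}
$$

**Theorem 1.** *Let $f$ and $V$ be any smooth functions and let $\lambda\ne0$. If an expanding smooth solution has a turning point, $\dot\phi=0$, then $c_s^2=-1/3$ there. If also $\ddot\phi\neq0$, no single-valued function $\xi(\phi)$ satisfies (2) on both sides of that point.*

*Proof.* At a turning point, $X$, $\dot X$, $\dot V$ and $\dot f$ all vanish. Equation (6) then forces $h=1$. Since $b=B$, Eq. (10) gives $c_s^2=1-\frac43$. If $\ddot\phi\ne0$, the field takes nearby values twice, whereas $\xi$ is strictly monotonic in time. ∎

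By continuity, $c_s^2$ is already negative on an interval next to the turning point, where $\xi(\phi)$ is well defined. The instability therefore cannot be removed by choosing another field variable.

We next consider nearly constant fields. For a value $f_*>0$ with $V(f_*)>0$, let $H_*$ be the ΛCDM rate given by $3f_*H_*^2=\rho+V(f_*)$. A star will denote evaluation at $f=f_*$, $y=0$, $\lambda=0$. On this background put
$$
x=\frac{V}{\rho+V},\qquad r=\frac{\rho_r}{\rho+V},\qquad s=\frac{fV_f}{V}.
$$
Then
$$
A_*=(\rho+V)(1-3x+r),\qquad S_*=(\rho+V)\left[1+(3-2s)x-r\right].\tag{12}
$$
The function $A_*$ changes sign at the onset of acceleration. We assume $s\le2$, so that $S_*>0$. The model (8) has $s=1$.

A family of solutions with $0\ne\lambda\to0$ is called *frozen* on an interval if $(f,y,H)\to(f_*,0,H_*)$ uniformly there.

**Theorem 2.** *Consider a family without turning points.*

*(i) It cannot be frozen on an interval that contains the onset of acceleration in its interior.*

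*(ii) If it is frozen on some earlier interval and continues beyond the onset, then $\lambda<0$ and $y>0$ for all small $|\lambda|$.*

*Proof.* Passing to a subfamily, we may fix the signs of $y$ and $B$. Suppose that $yS_*$ and $-BA_*$ have the same sign on a closed interval of freezing where $A_*\ne0$. The right side of (7) is then at least a fixed multiple of $|y|+|B|$ in modulus. So $|\dot y+3Hy|$ has a positive lower bound independent of $\lambda$, and $a^3y$ changes by a fixed amount across the interval. This contradicts $y\to0$.

Such an interval exists on one side of the onset, which proves (i).

Before the onset $A_*>0$, so the same argument shows that $y$ and $B$ have the same sign. Suppose both are negative. At $y=-\varepsilon$, with $\varepsilon$ small and $\lambda\to0$, Eq. (7) gives $\dot y=S_*/W_*+O(\varepsilon)>0$. The family therefore stays frozen forward in time through the onset, contradicting (i). ∎

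Thus a stable solution cannot keep the field frozen up to the present. The published fits, listed in Table I, can also be tested directly at their actual values of $\lambda$.

| Fit | $\Omega_m$ | $\Omega_V$ | $\varphi_0$ | $10^6\lambda$ |
|---|---|---|---|---|
| Ref. [4] | $0.294\pm0.008$ | $0.724^{+0.019}_{-0.017}$ | $0.99^{+1.80}_{-0.73}$ | $-44.0^{+43.6}_{-12.5}$ |
| Ref. [6] | $0.3096^{+0.0040}_{-0.0036}$ | $0.789^{+0.011}_{-0.014}$ | $0.310^{+0.548}_{-0.185}$ | $-0.18^{+0.167}_{-0.910}$ |

*Table I. Published best fits and $1\sigma$ intervals for the model (8).*

**Theorem 3.** *For every parameter set with $\Delta\ge0$ in the product of the $1\sigma$ intervals of either fit, the solution has a turning point at $z<z_1$, with $z_1$ given in Table II.*

| Parameters | $\bar y$ | $\bar W$ | $n$ | Left side of (14) | Right side of (14) | $z_1$ |
|---|---|---|---|---|---|---|
| Best fit [4] | 0.018 | 5.3 | 1.1 | $>0.14$ | $<0.11$ | 0.033 |
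| Best fit [6] | 0.099 | 3.3 | 1.3 | $>0.37$ | $<0.35$ | 0.092 |
| $1\sigma$ box [4] | 0.049 | 20.7 | 3 | $>1.10$ | $<1.03$ | 0.45 |
| $1\sigma$ box [6] | 0.116 | 4.7 | 5/3 | $>0.65$ | $<0.56$ | 0.19 |

*Table II. Constants used in the proof of Theorem 3. In each row $n<(1+z_1)^3$.*

*Proof.* If $\Delta=0$, the present is a turning point. Otherwise (9) gives $0<y_0<\bar y$. Suppose that $y>0$ for $1\le a^{-3}\le n$. With $\theta=0.959$, define
$$
\bar H^2=\Omega_ma^{-3}/\theta+\Omega_V,\qquad \bar S=3\Omega_ma^{-3}+6\theta\Omega_V,\qquad q=a^3y .
$$
Consider a subinterval ending at $a=1$ on which $f\ge0.96$ and $q\le\bar y$. The following estimates hold there for every row of Table II.

1. We have $H>0.9$. Otherwise (4) would give $(0.81-\Omega_V)f+10^{-3}\ge(\Omega_m-0.9\bar y)a^{-3}$. The left side of this is below 0.11 and the right side is above 0.18.
2. We have $Zy<1.4<3H$, so (4) gives $H\le\bar H$. It follows that $B/H<10^{-3}$, $a^3B<\bar B\equiv6\times10^{-4}$ and $W\le\bar W$.
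3. For the model (8),
$$
S=\rho_m+2V_0(f-B/H)+2B(3H-Zy)+(4M/f-1)Zy^2\ge\bar S .
$$
4. We have $-A\ge3(1.92\,\Omega_V-1.001\,n\Omega_m)>1.3>\bar S/10$.

Equation (7) now gives $\dot y+3Hy\ge\bar S\,(y+B/10)/(\bar Wy+3B)$. So $q$ increases with time, and
$$
a^3\bar S\,dt\le\left(\bar W+\frac{3\bar B}{q+\bar B/10}\right)dq .\tag{13}
$$
In particular $q\le y_0<\bar y$ and $1-f\le\bar y(n-1)/2.7<0.04$. The two assumptions therefore propagate to the whole interval.

We integrate (13), using $dt\ge da/(a\bar H)$ and $a^2\bar S/\bar H=2\theta\,d(a^3\bar H)/da$. In every row $\bar H(1)>1$, $\Omega_m/\theta<0.31\bar H(1)^2$ and $3\bar B\ln(1+10\bar y/\bar B)<0.014$. Hence
$$
1.918\left[1-\frac{\sqrt{1+0.31(n-1)}}{n}\right]\le\bar W\bar y+0.014 .\tag{14}
$$
Table II shows that this inequality is false. ∎

At these turning points $\dot y=-A/3>0$, so both conclusions of Theorem 1 apply. The parameters behind the $\chi^2$ values of Refs. [4, 6] do not describe stable solutions of the action (1).

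The box of Ref. [4] also contains a narrow part with $\Delta<0$, which Theorem 3 does not cover. There $y_0<0$, so by Theorem 2 it cannot produce a stable frozen phase as $\lambda\to0$.

## IV. Results and discussion

Theorem 2 leaves only one possibility for a stable history with an early frozen phase: $\lambda<0$, $y>0$, and a release of the field no later than the onset of acceleration. We now decide when this works, first for general $f$ and $V$.

Let $(f^0,y^0)$ be a solution of the scalar-tensor theory obtained by setting $\lambda=0$. Suppose that $y^0>0$ on $(a_*,1]$ and $y^0(a_*)=0$. We call $a_*$ the release point and set $f_*=f^0(a_*)$. On the corresponding ΛCDM background define
$$
\eta_s(a)=\frac{A_*}{S_*},\qquad Q(\eta)=\left(\omega_*+\tfrac32\right)\eta^2-(1-2sx)\eta-\tfrac12 ,\tag{15}
$$
and let $\eta_+(a)$ be the unique positive root of $Q$.

**Theorem 4.** *Fix $0<a_i<a_*$. Consider solutions with $\lambda\to0^-$ whose present data converge to those of $(f^0,y^0)$.*

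*(a) If $\eta_s>\eta_+$ on $[a_i,a_*]$, then for all small $|\lambda|$ the solution exists on $[a_i,1]$, has $y>0$ and is stable. It converges uniformly to $(f^0,y^0)$ on $[a_*,1]$ and is frozen on $[a_i,a_*]$.*

*(b) If $\eta_s<\eta_+$ somewhere on $[a_i,a_*]$, then for all small $|\lambda|$ the solution has $c_s^2<0$ somewhere on $[a_i,1]$.*

*Proof.* We follow the solution backwards in time, taking $\lambda\to0^-$ at a fixed small $\varepsilon$.

*After the release.* Since $\dot y^0(a_*)=S_*/W_*>0$, there is a point $a_\varepsilon=a_*+O(\varepsilon)$ where $y^0=\varepsilon/2$. On $[a_\varepsilon,1]$, $y^0$ is bounded away from zero and (7) depends smoothly on $\lambda$. So the solution converges there, with $\eta\to\infty$ and $c_s^2\to1$.

*Equations for small $y$.* As long as $0\le y\le\varepsilon$, we have $f=f_*+O(\varepsilon)$. Equation (7) gives, uniformly in $\eta\ge0$,
$$
\dot y=\Phi+O(\varepsilon),\qquad \Phi=\frac{S_*(\eta-\eta_s)}{W_*\eta+3}.\tag{16}
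$$
Since $\Phi$ is bounded, (5) shows that $\dot H$ and $\dot B/B$ are bounded. Therefore
$$
B\dot\eta=\dot y-y\dot B/B=\Phi+O(\varepsilon).\tag{17}
$$
Eliminating $h$ from (11) by means of (6) gives the exact identity
$$
\mathcal N=\left(w+\tfrac32\right)\eta^2-\left(1-\frac{2V_f}{3H^2}\right)\eta-\frac12+\frac{2\eta}{3H^2}\left[Z(\dot y+3Hy)+\tfrac12Z_fy^2\right].
$$
Consequently
$$
\mathcal N=Q(\eta)+\frac{2Z_*}{3H_*^2}\,\eta\,\Phi+O(\varepsilon)(1+\eta)^2 .\tag{18}
$$

*The frozen phase.* Suppose that $\eta_s>0$ on an interval $[a_2,a_*]$. Choose $\delta>0$ smaller than the minimum of $\eta_s$ there, and take $\varepsilon\ll\delta$.

At $y=\varepsilon$, $\eta$ is large and (16) gives $\dot y>0$. At $\eta=\eta_s-\delta$, Eq. (17) gives $d(\eta-\eta_s)/dt<0$. Neither level can be reached backwards in time. The solution thus exists on $[a_2,a_\varepsilon]$ and satisfies
$$
0<y<\varepsilon,\qquad \eta>\eta_s-\delta .\tag{19}
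$$
While $\eta\ge\eta_s+\delta$, the derivative $\dot y$ exceeds a fixed multiple of $\delta$. This can last only for a time $O(\varepsilon/\delta)$. Once $\eta$ has fallen below $\eta_s+\delta$, Eq. (17) prevents its return. Hence $\eta\to\eta_s$ at each $a\in[a_2,a_*)$.

*Part (a).* Take $a_2=a_i$. For small $\delta$, (19) keeps $\eta$ a fixed distance above $\eta_+$. So $Q(\eta)$ exceeds a fixed positive multiple of $(1+\eta)^2$, while $\Phi\ge-O(\delta)$. Equation (18) gives $\mathcal N>0$. Since $\varepsilon$ is arbitrary, the convergence follows.

*Part (b).* Suppose first that $\eta_s<\eta_+$ at $a_*$. At $\eta=\max(\eta_s,0)$ we have $Q<0$ and $\eta\Phi=0$. The leading part of (18) is therefore negative at some slightly larger value $\eta_1$. While $\eta\ge\eta_1$, the derivative $\dot y$ has a positive lower bound near $a_*$. So $\eta$ reaches $\eta_1$ within a time $O(\varepsilon)$, and there $\mathcal N<0$.

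Otherwise, by continuity, there is a point $a_2<a_*$ with $\eta_s(a_2)<\eta_+(a_2)$ and $\eta_s>0$ on $[a_2,a_*]$. At that point $\mathcal N\to Q(\eta_s)<0$. ∎

The limit $\lambda\to0^-$ is therefore singular. In the frozen phase $\dot\phi$ is of order $\lambda$, so $\xi'=\lambda a/\dot\phi$ stays finite. The GB force cancels the forces from the Ricci coupling and the potential, however small $\lambda$ is.

For the model (8), the criterion only needs to be checked at the release point. With $s=1$, direct expansion gives $(1+x-r)^2Q(\eta_s)=(1-x)F$, where
$$
F=\omega_*\frac{(1-3x+r)^2}{1-x}-6x(1-x)+2r(2-4x+r),\qquad \omega_*=\frac{\varphi_0^2}{f_*^3}.
$$
Thus $\eta_s>\eta_+$ is equivalent to
$$
1-3x+r>0\quad\text{and}\quad F>0 .\tag{20}
$$
Since $r\le1-x$, the first inequality implies $x<1/2$. In this range each term of $F$ is non-increasing in $x$ and non-decreasing in $r$. Towards the past $x$ decreases and $r$ increases, so (20) at $a_*$ implies (20) at all earlier times.

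Without radiation, the threshold takes the simple form
$$
x_*<\tfrac13,\qquad \omega_*(1-3x_*)^2>6x_*(1-x_*)^2 ,\tag{21}
$$
where $x_*$ is the dark energy fraction at the release. The largest allowed fraction is about 0.10 for $\omega_*=1$ and about 0.30 for $\omega_*=100$.

Theorem 4 covers any finite range of redshift. At fixed $\lambda$ the GB term is no longer small in the remote past, so a separate estimate is needed there. The next result holds for any size of $\lambda$.

**Theorem 5.** *In the model (8) with $\lambda<0$, put $\Gamma=w\eta^2$. Suppose that at some time*
$$
y>0,\qquad \omega\ge100,\qquad H^2\ge5V_0,\qquad \Gamma\ge5 .\tag{22}
$$
*Then the solution extends to all smaller $a>0$. It satisfies (22) throughout, together with $1.24<h<3.36$ and $0<c_s^2<1$.*

*Proof.* Write $g=y/H$, $e=B/H$, $k=Zg^2$, $v=V_0/H^2$ and $m=e/M<1$. Then $k/M=\Gamma m^2$ and $w\ge\omega$. Equation (4) reads
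$$
\rho/H^2=3M+3g-\tfrac12k-fv .\tag{23}
$$
Eliminating $\dot y$ between (5) and (6) gives
$$
h(Wg+3e)=Zg\left(\frac{\rho+P}{H^2}+k\right)-4k+\frac{2kg}{f}+(6-v)g+3e .\tag{24}
$$

*Bounds on $h$.* By (23), $w(g/M)^2=k/M\le6(1+g/M)$. In the region (22) this gives $g/M<0.28$ and $k/M<7.68$.

Inserting $\rho+P\le\frac43\rho$ in (24) gives $h(Wg+3e)\le2Wg+3e+kg(Z/3+2/f)$. Therefore
$$
h\le2+\frac kM\left(\frac16+\frac1\omega\right)\le2+0.177\min(\Gamma,\,7.68)<3.36 .\tag{25}
$$
Inserting $\rho+P\ge\rho$ instead gives $(h-1)(Wg+3e)\ge wg(1-v-g/M)$. Since $v\le1/5$ and $w\eta=\sqrt{w\Gamma}>22.3$,
$$
h-1\ge\frac{0.52}{2+3/w+3/(w\eta)}>0.24 .\tag{26}
$$

*Invariance.* Towards the past, $H$ grows because $h>0$, and $\omega$ grows because $y>0$. It remains to examine the boundary $\Gamma=5$.

Put $u=h-1$. We have $\Gamma=2MX/B^2$, $\dot M=b-hB$ and $\dot B/B=H(1-2h)$. Together with (6), these give
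$$
\frac{d\ln\Gamma}{d\ln a}=4(u-1)-m(u-\eta)-\frac{6}{\Gamma m}\left(u-\eta+\eta u+\frac{v\eta}3\right).
$$
At $\Gamma=5$ we have $\eta<0.224<u\le1.885$ and $m+6/(5m)>2.19$. Hence
$$
\frac{d\ln\Gamma}{d\ln a}<1.81u+2.19\eta-4<0 .
$$
So $\Gamma$ cannot fall below 5 towards the past.

*Continuation.* On a finite interval of $\ln a$, the bounds on $h$ keep $H$ finite and positive, and $M$ bounded. Since $|d\phi/d\ln a|=\sqrt k<\sqrt{7.68M}$, the field stays finite and $f$ stays away from zero. Also $B\sqrt{5/w}\le y<0.28MH$. The solution therefore remains in a compact set on which (7) is smooth, and it can be continued.

*Sound speed.* Put $p=1+\eta$, so that $\mathcal N=\Gamma+\frac32p^2-2hp$. If $\Gamma\ge8$, then $\mathcal N\ge\Gamma-\frac23h^2>0$. If $5\le\Gamma\le8$, then $1<p<1.29$, and (25) gives
$$
\mathcal N\ge\Gamma(1-0.354p)+\tfrac32p^2-4p\ge\tfrac32p^2-5.77p+5>0 .
$$
Finally, $c_s^2<1$ by (10), because $hBb>0$. ∎

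Combining the last two theorems gives the main result.

**Theorem 6.** *Consider the model (8) with $\varphi_0\ge10$ and present data whose $\lambda=0$ solution has a release point $a_*$.*

*If (20) holds at $a_*$, then for all sufficiently small negative $\lambda$ the solution is regular and stable for all $0\le z<\infty$. It comes from a smooth, single-valued coupling $\xi(\phi)$.*

*If instead $1-3x+r\le0$ or $F<0$ at $a_*$, the solution is unstable for all sufficiently small negative $\lambda$.*

*Proof.* The second statement is Theorem 4(b). For the first, choose $a_i<a_*$ so small that $x(a_i)<1/15$. Then $H_*^2>5V_0$ and $\eta_s>3/4$ at $a_i$. Theorem 4(a) gives stability on $[a_i,1]$, with $\eta(a_i)>1/2$ for small $|\lambda|$. Since $f\le1$, we have $w\ge\omega\ge100$, so (22) holds at $a_i$. Theorem 5 covers all earlier times. As $\dot\phi$ never vanishes, $\xi'=\lambda a/\dot\phi$ defines the coupling on the whole range of the field. ∎

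The stable region is explicit for large $\varphi_0$. Put $y_0=\nu/\varphi_0^2$ and fix $\nu$, with $\Omega_V$ determined by (9). On a fixed range of $a$, the $\lambda=0$ solution has $f=1+O(\varphi_0^{-2})$ and $H=E\,[1+O(\varphi_0^{-2})]$, where $E$ is the flat ΛCDM rate. Integrating (7) gives
$$
\varphi_0^2a^3y^0=\nu-J(a)+O(\varphi_0^{-2}),\qquad J(a)=\frac32\int_a^1\frac{\Omega_m+2\Omega_V\tilde a^3}{\tilde aE(\tilde a)}\,d\tilde a .
$$
As $\varphi_0\to\infty$, the release occurs at $J(a_*)=\nu$, and (20) reduces to the requirement that it precede the onset of acceleration $a_{\rm acc}$. The stable frozen histories therefore fill the window $J(a_{\rm acc})<\nu<J(0)$.

Without radiation $J=1-a^3E$, and the window becomes
$$
1-\frac{\sqrt3\,\Omega_m}{2\sqrt{1-\Omega_m}}<\varphi_0^2y_0<1 .\tag{27}
$$
For $\Omega_m=0.3$ the lower end is 0.69. The effective Newton constant $G\propto1/f$ then drifts today at the rate $\dot G/G=-\nu H_0/\varphi_0^2$. A frozen past thus requires a minimum present drift, which does not vanish with $\lambda$.

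These solutions reproduce the background observables of ΛCDM. On $[a_i,1]$, the limiting expansion rate differs from $E$ by a relative amount $O(\varphi_0^{-2})$. The only dependence on earlier times is through the sound horizon, and (26) gives
$$
\int_0^{a_i}\frac{da}{a^2H}\le\frac1{0.24\,a_iH(a_i)} .
$$
The right side can be made as small as desired. We choose first $a_i$ small, then $\varphi_0$ large, and then $|\lambda|$ small. The distances, the values of $H(z)$ and the sound horizon then approach those of ΛCDM, and so does the $\chi^2$ for the data sets of Refs. [4, 6].

The same choices control the quantities that enter the usual local bounds. The present Brans-Dicke parameter is $\varphi_0^2$, which exceeds the Cassini limit of about $4\times10^4$ [19] for $\varphi_0>200$. The present slope of the coupling is $|\xi'|=|\lambda|\varphi_0/\nu$, which can be taken below the compact-object limits used in Ref. [10].

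## V. Conclusions

We have re-examined the viability of luminal EGB cosmology with a non-minimally coupled scalar field. Every turning point of the field has $c_s^2=-1/3$. The best fits of Refs. [4, 6] reach one at $z<0.033$ and $z<0.092$, respectively, so their reported advantage over ΛCDM cannot be attributed to a stable solution of the theory.

At small coupling, the GB term can hold the field fixed at early times, but it must release the field before the expansion starts to accelerate. Inequality (20) gives the sharp condition for the model (8). When it holds and $\varphi_0\ge10$, sufficiently small negative $\lambda$ gives solutions that are regular and stable at every redshift. This proves that the model admits well-behaved cosmologies that fit the background data as well as ΛCDM does, to any prescribed accuracy. For large $\varphi_0$, those with a frozen phase lie in the window (27).

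We have not performed a new fit, and we do not claim that the stable solutions improve on ΛCDM. The required smallness of $|\lambda|$ in Theorems 4 and 6 has not been made explicit. Stability here refers to ghosts and gradient instabilities, so long-wavelength perturbations and nonlinear effects in the frozen phase remain to be studied. As in all models of this class, exact luminality holds only on the chosen background [20].

## References

[1] S. Nojiri, S. D. Odintsov and M. Sasaki, Phys. Rev. D 71 (2005) 123509.

[2] B. P. Abbott et al., Astrophys. J. Lett. 848 (2017) L13.

[3] S. D. Odintsov and V. K. Oikonomou, arXiv:1908.07555.

[4] S. D. Odintsov, D. Sáez-Chillón Gómez and G. S. Sharov, *Testing viable extensions of Einstein-Gauss-Bonnet gravity*, Phys. Dark Univ. 37 (2022) 101100.

[5] S. D. Odintsov, V. K. Oikonomou and F. P. Fronimos, Class. Quantum Grav. 38 (2021) 075009.

[6] S. D. Odintsov, V. K. Oikonomou and G. S. Sharov, *Einstein-Gauss-Bonnet cosmology confronted with observations*, arXiv:2503.17946.

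[7] S. D. Odintsov, V. K. Oikonomou and G. S. Sharov, *DESI observationally compatible string-inspired gravity*, arXiv:2612.09251.

[8] E. V. Linder, arXiv:2108.11526.

[9] J. J. Terente Díaz, K. Dimopoulos, M. Karčiauskas and A. Racioppi, arXiv:2307.06163.

[10] J. Fier, H. Han, B. Li, K. Lin, S. Mukohyama and A. Wang, arXiv:2503.01975.

[11] A. De Felice, D. F. Mota and S. Tsujikawa, arXiv:0911.1811.

[12] A. De Felice, J.-M. Gérard and T. Suyama, arXiv:1005.1958.

[13] S. Tsujikawa, arXiv:2212.10022.

[14] C. van de Bruck, K. Dimopoulos, C. Longden and C. Owen, arXiv:1707.06839.

[15] A. N. Tikhonov, Mat. Sbornik 31 (1952) 575.

[16] T. Kobayashi, M. Yamaguchi and J. Yokoyama, Prog. Theor. Phys. 126 (2011) 511.

[17] A. De Felice and S. Tsujikawa, JCAP 02 (2012) 007; R. Kase and S. Tsujikawa, arXiv:1809.08735.

[18] J. Hwang and H. Noh, Phys. Rev. D 71 (2005) 063536.

[19] B. Bertotti, L. Iess and P. Tortora, Nature 425 (2003) 374.

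[20] S. Nojiri, S. D. Odintsov and V. K. Oikonomou, arXiv:2311.06932.
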